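\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{titlesec}

\titlelabel{\thetitle.\quad}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}
\numberwithin{equation}{section}
\setenumerate{label={\normalfont(\arabic*)}}

\newcommand{\A}{\mathcal A}
\newcommand{\oA}{\overline{\mathcal A}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcS}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fd}{fd}

\begin{document}

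\title{Realization of cotilting modules as character modules\\ over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given an $n$-cotilting module $C$ over any ring, we prove that $C$ is equivalent to a
character module, and that its cotilting class is the $\Tor$-orthogonal of a set of
countably presented modules. So every cotilting class is of cocountable type, which
answers a question of Herbera, Hrbek and Le Gros. More generally, a cotorsion pair
cogenerated by pure-injective modules is induced by a $\Tor$-pair whenever its left class
is closed under products. We show that this last hypothesis can be dropped over valuation
domains. It cannot be dropped over Pr\"ufer domains or over finite dimensional algebras,
even for cogenerators of finite injective dimension.
\end{abstract}

\section{Introduction}

Let $C$ be an $n$-cotilting left module over a ring $R$, and let $\C={}^{\perp}C$ be its
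cotilting class. All tilting classes are known to be of finite type \cite{BS07}, and one
would like to have an equally concrete description of $\C$ in terms of right modules.
There are several candidates:
\begin{enumerate}[label=(\roman*)]
\item $\C$ is of \emph{cofinite type}: $\C=\mcS^{\top}$ for a set $\mcS$ of modules with
resolutions of length at most $n$ by finitely generated projective modules.
\item $\C$ is of \emph{cocountable type}: $\C=\mcS^{\top}$ for a set $\mcS$ of countably
presented modules.
\item $C$ is equivalent to a cotilting module of the form $W^+=\Hom_\Z(W,\Q/\Z)$.
\item $\C$ is one of the two classes of a $\Tor$-pair.
\end{enumerate}
Condition (i) says that (iii) holds with $W$ a tilting module; see
\cite[Chapter 15]{GT12}. It is always satisfied over commutative noetherian rings
\cite[Theorem 4.2]{APST14}. Bazzoni showed that it can fail over valuation domains
\cite[Proposition 4.5]{Baz07}, and later that (iv) nevertheless holds over these rings
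\cite[Theorem 6.11]{Baz15}. Clearly (ii) and (iii) imply (iv), and (iv) implies (ii) by a
theorem of Herbera \cite[Theorem 3.13]{Her14}. Over any ring, $C$ is pure-injective
\cite{Baz03,Sto06} and hence a direct summand of $C^{++}$, but this only gives the
inclusion $(C^+)^{\top}\subseteq\C$.

In \cite[\S 2.9]{HHL24}, Herbera, Hrbek and Le Gros ask whether every cotilting class over
every ring is of cocountable type, and they identify (iv) as the missing step. In
\cite[\S 2.7]{HHL24} they also ask whether a hereditary cotorsion pair cogenerated by
pure-injective modules has to be induced by a $\Tor$-pair. They prove this for cogenerators
of finite injective dimension over a commutative noetherian ring. They leave open the case
of valuation domains and that of finite injective dimension over other rings. In this paper
we answer these questions.

The paper is arranged as follows. Sections 2 and 3 contain what we need about definable
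classes, cotorsion pairs and $\Tor$-pairs. Section 4 shows that (ii), (iii) and (iv) always
hold, which is our main result:

\medskip
\noindent\textbf{Theorem \ref{main}:} Let $R$ be any ring and $C$ be an $n$-cotilting left
$R$-module.
\begin{enumerate}
\item There is a set $\mcS$ of countably presented right modules of flat dimension at most
$n$ such that ${}^{\perp}C=\mcS^{\top}$.
\item There is a right module $W$ such that $W^+$ is an $n$-cotilting module equivalent
to $C$.
\end{enumerate}
\medskip

By Bazzoni's example, `countably presented' cannot be improved to `finitely presented', and
$W$ cannot always be taken to be tilting. Part (1) needs neither heredity nor a bound on
the injective dimension: by Theorem \ref{definable}, every definable class which contains
$R$ and is closed under extensions is the $\Tor_1$-orthogonal of a set of countably
presented modules.

The proof takes place in the dual definable class $\D$ of right modules. A
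$\D$-preenvelope need not have its cokernel in ${}^{\top_1}\C$. We kill the obstructions
by a universal extension, and the limit of the resulting telescope does have such a
cokernel. This is a variant of the pullback argument behind Wakamatsu's Lemma and of the
direct limit constructions of envelopes in \cite[Chapter 2]{Xu96}. It has the advantage
that no envelope is required to exist.

Sections 5 and 6 deal with left classes which are not closed under products. Here the
answer depends on the ring:

\medskip
\noindent\textbf{Theorem \ref{valuation}:} Over a valuation domain, every cotorsion pair
cogenerated by pure-injective modules is induced by a $\Tor$-pair.

\medskip
\noindent\textbf{Theorem \ref{examples}:} There is a pure-injective module $N$ such that
${}^{\perp}N$ is not a class of any $\Tor$-pair, in each of the following situations.
\begin{enumerate}
\item $R$ is a Pr\"ufer domain and $N$ has injective dimension one.
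\item $R$ is a finite dimensional algebra of global dimension two, over any given field.
\end{enumerate}
\medskip

Both examples adapt an idea of Stevenson \cite{Ste14}, who used superdecomposable injective
modules over commutative von Neumann regular rings to find cohomological Bousfield classes
which are not Bousfield classes.

\section{Definable classes}

Throughout, $R$ is an associative ring with identity. We write $\id$ and $\fd$ for
injective and flat dimension.

\subsection{Character modules.} For a right module $X$, a left module $M$ and $j\geq 0$
there are natural isomorphisms \cite[Lemma 2.16]{GT12}
\begin{equation}\label{dual}
\Ext^j_R(M,X^+)\cong\Tor^R_j(X,M)^+\cong\Ext^j_R(X,M^+).
\end{equation}
In particular $\id X^+=\fd X$, and $R^+$ is an injective cogenerator.

\subsection{Pure-injective modules.}\label{pi} A module $N$ is pure-injective if and only
if it is a direct summand of a character module. Equivalently, for every set $I$ the
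summation map $N^{(I)}\to N$ extends to $N^I$ \cite[Theorem 7.1]{JL89}. Hence an additive
functor which preserves direct sums and products also preserves pure-injectivity.
Cosyzygies of pure-injective modules are pure-injective \cite[Lemma 6.20]{GT12}.

\subsection{} A class of modules is \emph{definable} if it is closed under products, direct
limits and pure submodules. It is then closed under direct sums and direct summands. A
\emph{$\D$-preenvelope} of a module $A$ is a morphism $A\to D$ with $D\in\D$ through which
every morphism from $A$ to a module in $\D$ factors.

\subsection{Proposition.}\label{facts} \cite[Section 3.4]{Pre09}, \cite{RS98}
\begin{enumerate}
\item If $\C$ is a definable class of left modules, then $\C^d:=\{X\mid X^+\in\C\}$ is a
definable class of right modules. A left module $M$ belongs to $\C$ if and only if
$M^+\in\C^d$.
\item If $\D$ is a definable class, then every module has a $\D$-preenvelope.
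\end{enumerate}

\subsection{Lemma.}\label{test} Let $\C$ be a definable class of left modules. There is a
module $M_0\in\C$ such that $\Tor_1^R(X,M_0)=0$ implies $\Tor_1^R(X,M)=0$ for all $M\in\C$.

\begin{proof}
Let $M_0$ be the direct sum of a set of representatives of the modules in $\C$ of
cardinality at most $|R|+\aleph_0$. Any $M\in\C$ is the directed union of its pure
submodules of cardinality at most $|R|+\aleph_0$, and these are isomorphic to direct
summands of $M_0$. Finally, $\Tor$ commutes with direct limits.
\end{proof}

\section{Cotorsion pairs and Tor-pairs}

\subsection{}\label{orth} For a class $\C$ of left modules and a class $\X$ of right
modules, we put
\begin{align*}
{}^{\perp_1}\C&=\{M\mid \Ext^1_R(M,N)=0\text{ for all }N\in\C\},\\
{}^{\top_1}\C&=\{X\mid \Tor_1^R(X,N)=0\text{ for all }N\in\C\},\\
\X^{\top_1}&=\{M\mid \Tor_1^R(X,M)=0\text{ for all }X\in\X\}.
\end{align*}
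The index $1$ is omitted when we require vanishing in all positive degrees. A pair
$(\E,\C)$ is a \emph{$\Tor$-pair} if $\E={}^{\top_1}\C$ and $\C=\E^{\top_1}$. It is
\emph{hereditary} if also $\Tor_j^R(\E,\C)=0$ for all $j>0$. By dimension shifting, this is
automatic when $\C$ is closed under syzygies.

We call a class of the form $\X^{\top_1}$ a \emph{$\Tor$-class}. These are exactly the
classes of left modules which occur in $\Tor$-pairs. The cotorsion pair \emph{cogenerated}
by a class $\mcP$ is the one with left class ${}^{\perp_1}\mcP$, and it is \emph{induced by
a $\Tor$-pair} if this left class is a $\Tor$-class. By (\ref{dual}), every $\Tor$-class has
the form ${}^{\perp_1}\mcP$ for a class $\mcP$ of pure-injective modules. For a
pure-injective module $N$, the class ${}^{\perp}N$ is the left class of the hereditary
cotorsion pair cogenerated by $N$ and its cosyzygies, all of which are pure-injective.

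\subsection{Lemma.}\label{closure} If $\mcP$ is a class of pure-injective modules, then
${}^{\perp_1}\mcP$ contains $R$ and is closed under extensions, direct sums, pure
submodules, pure quotients and direct limits.

\begin{proof}
The claims about $R$, extensions and direct sums are clear. A pure exact sequence is a
direct limit of split ones, so $\Tor_1^R(X,-)$ takes it to a short exact sequence. By
(\ref{dual}) and \ref{pi}, so does $\Ext^1_R(-,N)$ for every pure-injective $N$. This deals
with pure submodules and pure quotients. A direct limit is a pure quotient of a direct sum.
\end{proof}

\subsection{Cotilting modules.}\label{cotilting} A left module $C$ is
\emph{$n$-cotilting} if
\begin{enumerate}[label=(C\arabic*)]
\item $\id C\leq n$,
\item $\Ext_R^j(C^I,C)=0$ for all $j>0$ and all sets $I$,
\item an injective cogenerator has a resolution of length at most $n$ by direct summands of
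products of copies of $C$.
\end{enumerate}
Two cotilting modules $C$ and $C'$ are \emph{equivalent} if ${}^{\perp}C={}^{\perp}C'$. The
class ${}^{\perp}C$ contains the projective modules and is closed under extensions and
syzygies. The only deeper fact we use is that ${}^{\perp}C$ is definable; see
\cite{Baz03,Sto06} and \cite[Chapter 15]{GT12}.

\medskip
The next lemma is contained in \cite[Theorem 3.13]{Her14}. We include a short proof.

\subsection{Lemma.}\label{countable} Let $\C$ be a $\Tor$-class which is closed under
products, and let $\mcS$ be a set of representatives of the countably presented modules in
${}^{\top_1}\C$. Then $\C=\mcS^{\top_1}$.

\begin{proof}
Let $M\in\mcS^{\top_1}$ and $X\in{}^{\top_1}\C$. We must show that $\Tor_1^R(X,M)=0$. Let
$F=(F_2\to F_1\to F_0)$ be the beginning of a free resolution of $X$, and fix a basis of
each $F_i$. We only consider subcomplexes of $F$ whose terms are spanned by subsets of
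these bases, and we call them finite or countable when these subsets are so. The complex
$F$ is the directed union of its finite subcomplexes.

\emph{Claim:} For every finite subcomplex $G$ there is a finite subcomplex $G'\supseteq G$
such that $H_1(G\otimes N)\to H_1(G'\otimes N)$ is zero for all $N\in\C$.

Otherwise, choose for each finite $G'\supseteq G$ a module $N_{G'}\in\C$ and an element of
$H_1(G\otimes N_{G'})$ with nonzero image in $H_1(G'\otimes N_{G'})$. Put
$N=\prod_{G'}N_{G'}\in\C$. As $H_1(G\otimes-)$ commutes with products, these elements
define one of $H_1(G\otimes N)$ whose image is nonzero in every $H_1(G'\otimes N)$. This
contradicts $\varinjlim H_1(G'\otimes N)=\Tor_1^R(X,N)=0$.

Iterating the claim, we see that every finite $G$ lies in a countable subcomplex $G^\infty$
with $H_1(G^\infty\otimes N)=0$ for all $N\in\C$. Since $R\in\C$, the complex $G^\infty$ is
the beginning of a free resolution of the countably presented module $S=H_0(G^\infty)$. So
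$S\in{}^{\top_1}\C$, and therefore $H_1(G^\infty\otimes M)=\Tor_1^R(S,M)=0$. Every element
of $\Tor_1^R(X,M)$ comes from $H_1(G\otimes M)$ for some finite $G$, and hence is zero.
\end{proof}

\section{Cotilting classes and Tor-pairs}

The two lemmas of this section produce, in the dual definable class, a substitute for
special preenvelopes.

\subsection{Lemma.}\label{endo} Let $\D$ be a class of right modules which is closed under
products and extensions. Let
$$0\longrightarrow A\stackrel{u}{\longrightarrow}D_0\stackrel{\pi}{\longrightarrow}
Z_0\longrightarrow0$$
be an exact sequence in which $u$ is a $\D$-preenvelope, and let $N\in\D$. Then there is an
endomorphism $\theta$ of $D_0$ with $\theta u=u$ such that the induced endomorphism
$\bar\theta$ of $Z_0$ satisfies $\Ext^1_R(\bar\theta,N)=0$.

\begin{proof}
Let $I$ be the underlying set of $\Ext^1_R(Z_0,N)$. Consider the extension
$$\eta:\quad 0\longrightarrow N^I\longrightarrow Y\stackrel{p}{\longrightarrow}
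Z_0\longrightarrow0$$
whose class in $\Ext^1_R(Z_0,N^I)\cong\Ext_R^1(Z_0,N)^I$ has $i$th component $i$. The
pullback
$$P=\{(d,y)\in D_0\oplus Y\mid\pi(d)=p(y)\}$$
is an extension of $D_0$ by $N^I$, so $P\in\D$. Hence the morphism $(u,0):A\to P$ factors
through $u$. In other words, there are $\theta:D_0\to D_0$ and $h:D_0\to Y$ with
$$\theta u=u,\qquad hu=0,\qquad \pi\theta=ph.$$
Write $h=\bar h\pi$. Then $\bar\theta=p\bar h$, so the pullback of $\eta$ along
$\bar\theta$ splits. Looking at the components, we find that $\bar\theta$ annihilates every
element of $\Ext^1_R(Z_0,N)$.
\end{proof}

\subsection{Lemma.}\label{embed} Let $\C$ be a definable class of left modules which
contains $R$ and is closed under extensions. Then every right module $A$ fits into an exact
sequence
$$0\longrightarrow A\longrightarrow D\longrightarrow Z\longrightarrow0
\qquad\text{with } D\in\C^d\text{ and }Z\in{}^{\top_1}\C.$$

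\begin{proof}
By Proposition \ref{facts}, the class $\D=\C^d$ is definable and contains the injective
cogenerator $R^+$. It is closed under extensions because $(-)^+$ is exact. So $A$ has a
$\D$-preenvelope $u:A\to D_0$, and $u$ is monic since $A$ embeds in a power of $R^+$. Let
$Z_0$ be its cokernel.

Take $M_0\in\C$ as in Lemma \ref{test}, and apply Lemma \ref{endo} with $N=M_0^+\in\D$. By
(\ref{dual}), the resulting endomorphism satisfies $\Tor_1^R(\bar\theta,M_0)=0$. Put
$$D=\varinjlim\,(D_0\stackrel{\theta}{\to}D_0\stackrel{\theta}{\to}\cdots),\qquad
Z=\varinjlim\,(Z_0\stackrel{\bar\theta}{\to}Z_0\stackrel{\bar\theta}{\to}\cdots).$$
Since $\theta u=u$ and direct limits are exact, we get an exact sequence
$0\to A\to D\to Z\to0$. We have $D\in\D$ because $\D$ is closed under direct limits. The
group $\Tor_1^R(Z,M_0)$ is the direct limit of a sequence of zero maps, so it vanishes.
Thus $Z\in{}^{\top_1}\C$ by the choice of $M_0$.
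\end{proof}

\subsection{Theorem.}\label{definable} The following are equivalent for a class $\C$ of
left modules which is closed under products.
\begin{enumerate}
\item $\C$ is definable, contains $R$ and is closed under extensions.
\item $\C={}^{\perp_1}\mcP$ for a class $\mcP$ of pure-injective modules.
\item $\C$ is a $\Tor$-class.
\item $\C=\mcS^{\top_1}$ for a set $\mcS$ of countably presented right modules.
\end{enumerate}

\begin{proof}
The implication (3)$\Rightarrow$(4) is Lemma \ref{countable}, (4)$\Rightarrow$(2) follows
from (\ref{dual}), and (2)$\Rightarrow$(1) follows from Lemma \ref{closure}.

Assume (1), and put $\E={}^{\top_1}\C$. Clearly $\C\subseteq\E^{\top_1}$. Let
$M\in\E^{\top_1}$. Lemma \ref{embed} gives an exact sequence $0\to M^+\to D\to Z\to0$ with
$D\in\C^d$ and $Z\in\E$. It splits, because
$\Ext^1_R(Z,M^+)\cong\Tor_1^R(Z,M)^+=0$. Hence $M^+\in\C^d$, and $M\in\C$ by Proposition
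\ref{facts}. This proves (3).
\end{proof}

For part (2) of the main theorem we follow the usual way of building a tilting module from
a coresolution of $R$, see \cite{AC01}, with Lemma \ref{embed} in the place of special
preenvelopes.

\subsection{Theorem.}\label{main} Let $C$ be an $n$-cotilting left $R$-module, and put
$\C={}^{\perp}C$.
\begin{enumerate}
\item The pair $({}^{\top}\C,\C)$ is a hereditary $\Tor$-pair, and $\C=\mcS^{\top}$ for a
set $\mcS$ of countably presented right modules of flat dimension at most $n$.
\item There is a right module $W$ such that $W^+$ is an $n$-cotilting module equivalent to
$C$. It can be chosen so that
\begin{enumerate}[label=(W\arabic*),leftmargin=3.2em]
\item $\fd W\leq n$,
\item $\Tor_j^R(W,(W^+)^I)=0$ for all $j>0$ and all sets $I$,
\item there is an exact sequence $0\to R\to W_0\to\cdots\to W_n\to0$ in which each $W_i$ is
a direct summand of $W$.
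\end{enumerate}
\end{enumerate}

\begin{proof}
(1) By \ref{cotilting}, the class $\C$ satisfies the first condition of Theorem
\ref{definable}. Put $\E={}^{\top_1}\C$. As $\C$ is closed under syzygies,
$\E={}^{\top}\C$, and so $(\E,\C)$ is a hereditary $\Tor$-pair. Theorem \ref{definable}
gives a set $\mcS$ of countably presented modules with $\C=\mcS^{\top_1}$. Then
$\mcS\subseteq\E$, so $\C=\mcS^{\top}$. Finally, $\id C\leq n$ implies that the $n$th
syzygy $\Omega^nM$ of any left module $M$ lies in $\C$. Hence for $X\in\E$ we have
$$\Tor^R_{n+1}(X,M)\cong\Tor_1^R(X,\Omega^nM)=0.$$
So all modules in $\E$ have flat dimension at most $n$.

(2) Put $Z_0=R$. Lemma \ref{embed} successively gives exact sequences
$$0\longrightarrow Z_i\longrightarrow W_i\longrightarrow Z_{i+1}\longrightarrow0
\qquad(0\leq i<n)$$
with $W_i\in\C^d$ and $Z_{i+1}\in\E$. Since $R\in\E$ and $\E$ is closed under extensions,
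each $W_i$ belongs to $\E$. Put $W_n=Z_n\in\E$ and $W=W_0\oplus\cdots\oplus W_n$. Then (W1)
and (W3) hold. Dualizing (W3), we obtain an exact sequence
\begin{equation}\label{res}
0\longrightarrow W_n^+\longrightarrow\cdots\longrightarrow W_0^+\longrightarrow
R^+\longrightarrow0
\end{equation}
with $W_i^+\in\C$ for $i<n$. Therefore
$\Ext_R^j(W_n^+,C)\cong\Ext_R^{j+n}(R^+,C)=0$ for $j>0$, that is, $W_n^+\in\C$ as well. So
all powers of $W^+$ belong to $\C$. As $W\in\E$, condition (W2) follows. By (\ref{dual})
and (\ref{res}), the module $W^+$ satisfies (C1)--(C3), and
$\C\subseteq W^{\top}={}^{\perp}(W^+)$.

For the opposite inclusion, let $M\in{}^{\perp}(W^+)$. Descending induction on $i$, along
the sequences $0\to Z_{i+1}^+\to W_i^+\to Z_i^+\to0$, shows that $\Ext^j_R(M,Z_i^+)=0$ for
all $j>0$. So every morphism $M\to R^+$ lifts to $W_0^+$. Consequently the evaluation map
$$M\longrightarrow(W^+)^{\Hom_R(M,W^+)}$$
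is monic. Every morphism $M\to W^+$ extends along it, so by (C2) its cokernel again belongs
to ${}^{\perp}(W^+)$. Repeating this $n$ times, we get an exact sequence
$$0\longrightarrow M\longrightarrow P_1\longrightarrow\cdots\longrightarrow
P_n\longrightarrow M'\longrightarrow0$$
in which each $P_i$ is a power of $W^+$, and hence lies in $\C$. It follows that
$\Ext_R^j(M,C)\cong\Ext_R^{j+n}(M',C)=0$ for $j>0$. Thus $M\in\C$.
\end{proof}

\subsection{Remark.} Modules satisfying (W1)--(W3) are weak tilting modules in the sense
of \cite{YYZ15}. By (\ref{dual}), the character module of any such module is
$n$-cotilting. Call two of them equivalent when they have the same $\Tor$-orthogonal. Then
Theorem \ref{main} says that $W\mapsto W^+$ induces a bijection from their equivalence
classes to the equivalence classes of \emph{all} $n$-cotilting modules. Tilting modules
reach only those of cofinite type.

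\section{Valuation domains}

In this section $R$ is a valuation domain with field of fractions $Q$, and
$\A={}^{\perp_1}\mcP$ for a class $\mcP$ of pure-injective modules. We let
$\oA=({}^{\top_1}\A)^{\top_1}$ be the least $\Tor$-class containing $\A$. Our aim is to
prove that $\oA=\A$.

\subsection{}\label{vclosure} Both $\A$ and $\oA$ have the closure properties of Lemma
\ref{closure}. All modules have flat dimension at most one, so pure-injective modules have
injective dimension at most one. Hence both classes are closed under submodules. They are
also closed under $F\otimes_R-$ for every nonzero submodule $F$ of $Q$, because
$F\otimes_RM$ is a direct limit of copies of $M$.

A finitely generated $R$-module has a finite chain of pure submodules with cyclic factors
\cite{FS01}. If the module lies in $\A$ or in $\oA$, then so do these factors. This has two
consequences.
\begin{enumerate}[label=(\alph*)]
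\item If every cyclic module in $\oA$ belongs to $\A$, then $\oA=\A$.
\item If $M\in\oA$ and $\Tor_1^R(X,M)\neq0$, then $\Tor_1^R(X,M')\neq0$ for some cyclic
$M'\in\A$.
\end{enumerate}

\subsection{}\label{sharp} For an ideal $0\neq I\subsetneq R$, the set
$I^\#=\{r\in R\mid rI\neq I\}$ is a prime ideal containing $I$, and $I$ is a module over
the localization at $I^\#$. We use two elementary facts.
\begin{enumerate}[label=(\alph*)]
\item A nonzero ideal $L$ of $R_\p$ is principal if and only if $L\p\neq L$.
\item If $\q\subsetneq I^\#$ is prime, then $IR_\q$ is a principal ideal of $R_\q$. Indeed,
take $r\in I^\#\setminus\q$ and $a\in I\setminus rI$. Then $rI\subseteq aR\subseteq I$, so
$IR_\q=aR_\q$.
\end{enumerate}

\subsection{Lemma.}\label{stuck} Suppose that $R/I$ belongs to $\oA$ but not to $\A$, and
put $\p=I^\#$. Then
\begin{enumerate}
\item $I$ is not a principal ideal of $R_\p$;
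\item $s^{-1}I/I\notin\A$ for every nonzero $s\in\p$.
\end{enumerate}

\begin{proof}
Note that $0\neq I\subsetneq R$. The submodules of $Q$ form a chain and $\A$ is closed
under direct limits, so there is a largest $J$ with $I\subseteq J\subseteq Q$ and
$J/I\in\A$. Since $R/I\notin\A$, we have $J\subsetneq R$. Put $\q=J^\#$.

If $s\neq0$ and $s^{-1}I/I\in\A$, then $s^{-1}J/I$ is an extension of
$s^{-1}J/s^{-1}I\cong J/I$ by $s^{-1}I/I$. So it belongs to $\A$, and $sJ=J$ by maximality.
Hence
\begin{equation}\label{star}
s^{-1}I/I\notin\A\qquad\text{for every nonzero }s\in\q.
\end{equation}
In particular $sI\neq I$ for such $s$, that is, $\q\subseteq\p$.

We have $IR_\q\subseteq J\subseteq\q$. Assume that $IR_\q$ is principal over $R_\q$. For
any ideal $L$ of $R$,
$$\Tor_1^R(R_\q/\q,R/L)\cong(\q\cap LR_\q)/L\q .$$
By \ref{sharp}(a), this is nonzero exactly when $LR_\q$ is a nonzero proper principal ideal
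of $R_\q$. So \ref{vclosure}(b) yields $R/L\in\A$ with $LR_\q=bR_\q$ and $0\neq b\in\q$. As
$J$ is an $R_\q$-module,
$$b^{-1}J/J\cong J/bJ\cong J\otimes_RR/L\in\A .$$
Then $b^{-1}J/I\in\A$, and maximality gives $bJ=J$. This contradicts $b\in J^\#$.

So $IR_\q$ is not principal over $R_\q$. By \ref{sharp}(b) we get $\q=\p$. This proves (1),
and (\ref{star}) becomes (2).
\end{proof}

\subsection{Theorem.}\label{valuation} Over a valuation domain, every cotorsion pair
cogenerated by pure-injective modules is induced by a $\Tor$-pair.

\begin{proof}
Suppose that $\oA\neq\A$. By \ref{vclosure}(a), some $R/I$ belongs to $\oA$ but not to
$\A$. Put $\p=I^\#$. Lemma \ref{stuck}(1) gives $I\p=I$. Moreover $\p^2=\p$, since
otherwise $\p=tR_\p$ for some $t\in I^\#$, and then $tI=I$.

For $0\neq r\in R$ and a module $M$, let $M[r]=\{x\in M\mid rx=0\}$. If $F\subseteq Q$ is a
nonzero submodule, then $F$ is flat, and so
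\begin{equation}\label{tors}
\Tor_1^R(F/rF,M)\cong F\otimes_RM[r].
\end{equation}

\emph{Case 1: $I=\p$.} Let $0\neq r\in\p$. The group (\ref{tors}) is nonzero for $F=R_\p$
and $M=R/\p$. By \ref{vclosure}(b) there are $M\in\A$ and $0\neq x\in M_\p$ with $rx=0$.
The annihilator $I_r$ of $x$ in $R_\p$ satisfies $r\in I_r\subseteq\p$, and
$R_\p/I_r\subseteq M_\p$ belongs to $\A$. The ideals $I_r$ form a chain with union $\p$. So
the direct limit $R_\p/\p$ and its submodule $R/I$ belong to $\A$, a contradiction.

\emph{Case 2: $I\neq\p$, and $\p$ is the union of the primes properly contained in it.}
Choose $s\in\p\setminus I$, and let $\q$ be a prime with $s\in\q\subsetneq\p$. Then
$I\subseteq\q$, so $IR_\q$ is a nonzero proper principal ideal of $R_\q$ by \ref{sharp}(b),
and $(IR_\q)^\#=\q$. The module $R/IR_\q$ embeds in $(R/I)_\q$, so it lies in $\oA$. By
Lemma \ref{stuck}(1), applied to the ideal $IR_\q$, it lies in $\A$. Tensoring with $\q$
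gives $\q/I\q\in\A$. The direct limit of these modules over all such $\q$ is
$\p/I\p=\p/I$, which therefore belongs to $\A$. Since $s\notin I$, we have
$s^{-1}I\subseteq\p$. Hence $s^{-1}I/I\in\A$, contrary to Lemma \ref{stuck}(2).

\emph{Case 3: $I\neq\p$, and some $r\in\p$ lies in no smaller prime.} Both $\p$ and
$r^{-1}I$ properly contain $I$, so
$$\p\otimes_R(R/I)[r]\cong(\p\cap r^{-1}I)/I\neq0.$$
By (\ref{tors}) and \ref{vclosure}(b), there is $M\in\A$ with $\p\otimes_RM_\p[r]\neq0$. As
$\p^2=\p$, the module $M_\p[r]$ is not annihilated by $\p$. Choose $x\in M_\p[r]$ with
$\p x\neq0$, and let $L$ be its annihilator in $R_\p$. Then $r\in L\subsetneq\p$ and
$R_\p/L\in\A$. The prime $L^\#$ contains $r$ and is contained in $\p$, so $L^\#=\p$. Choose
$s\in\p\setminus L$. Then $s^{-1}L\subseteq R_\p$, and hence $s^{-1}L/L\in\A$.

Let $F=\{f\in Q\mid fL\subseteq\p\}$. We claim that $FL=\p$. Given $0\neq v\in\p=L^\#$,
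choose $c\in L\setminus vL$. Then $vL\subseteq c\p$, so $v/c\in F$ and $v\in FL$. This
proves the claim, and it follows that $IFL=I\p=I$. Therefore
$$s^{-1}I/I\cong IF\otimes_R(s^{-1}L/L)\in\A,$$
again contrary to Lemma \ref{stuck}(2).
\end{proof}

\section{Cotorsion pairs which are not induced by a Tor-pair}

The examples of this section violate the following local--global principle.

\subsection{Lemma.}\label{local} Let $\C$ be a $\Tor$-class, and let $M$ be a left
$R$-module on which a commutative ring $B$ acts by $R$-endomorphisms. If $M_\m\in\C$ for
every maximal ideal $\m$ of $B$, then $M\in\C$.

\begin{proof}
For each right module $X$, the group $\Tor_1^R(X,M)$ is a $B$-module, and its localization
at $\m$ is $\Tor_1^R(X,M_\m)$.
\end{proof}

\subsection{Lemma.}\label{free} Let $k$ be a field, $A=k\langle x_1,x_2\rangle$ be the free
algebra, and $E$ be the injective hull of the left module $A$. There is a commutative
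subalgebra $B$ of $\operatorname{End}_A(E)$ such that $\Hom_A(E_\m,E)=0$ for every maximal
ideal $\m$ of $B$.

\begin{proof}
For each word $w$ in $x_1,x_2$, the submodule $Ax_1w\oplus Ax_2w$ is essential in $Aw$.
Starting with $E$ for the empty word, we can therefore choose injective hulls $E_w$ of $Aw$
such that $E_w=E_{x_1w}\oplus E_{x_2w}$. For each $n$ we get $E=\bigoplus_{|w|=n}E_w$. Let
$e_w$ be the corresponding projections, and let $B$ be the span of all the $e_w$. It is an
increasing union of finite products of copies of $k$. Hence $E_\m=E/\m E$ for every maximal
ideal $\m$. For each $n$, exactly one word $w_n$ of length $n$ has $e_{w_n}\notin\m$, and
all other words of length $n$ belong to $\m E$.

Let $0\neq a\in A$ be a linear combination of the words $u_1,\dots,u_t$, and choose $l$
with $2^l>t$. For each $i$, at most one word $v$ of length $l$ has $vu_i=w_{l+|u_i|}$. So
$0\neq va\in\m E$ for some $v$. It follows that $\m E$ is essential in $E$.

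Now let $\varphi$ be a nonzero endomorphism of $E$ which vanishes on $\m E$. There is
$y\in E$ with $0\neq\varphi(y)\in A$, and there is $b\in A$ with $0\neq by\in\m E$. Then
$b\varphi(y)=0$, which is impossible in the domain $A$.
\end{proof}

\subsection{Theorem.}\label{examples} There is a pure-injective $R$-module $N$ such that
${}^{\perp}N$ is not a $\Tor$-class, in each of the following situations.
\begin{enumerate}
\item $R$ is a suitable Pr\"ufer domain and $\id N=1$.
\item $R$ is a suitable finite dimensional algebra of global dimension two, over any given
field $k$.
\end{enumerate}

\begin{proof}
(1) Let $q_1,q_2,\dots$ be distinct primes congruent to $1$ modulo $8$, and let $O_n$ be
the ring of integers of $\Q(\sqrt{q_1},\dots,\sqrt{q_n})$. Being an increasing union of
Dedekind domains, $R=\bigcup_nO_n$ is a Pr\"ufer domain. The prime $2$ splits completely in
each $O_n$. So $O_n/2O_n$ is a product of $2^n$ copies of $\mathbb F_2$, and each of its
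primitive idempotents decomposes in $O_{n+1}/2O_{n+1}$. Thus $B=R/2R$ is a Boolean ring
without minimal ideals.

Let $N$ be the injective hull of $B$ as a $B$-module. It has no simple submodule, and it is
pure-injective over $R$ by \ref{pi}. Since $N$ is injective over $B$, every $R$-module $M$
satisfies
$$\Ext_R^j(M,N)\cong\Hom_B(\Tor_j^R(B,M),N).$$
This is $\Hom_B(M[2],N)$ for $j=1$, and zero for $j\geq2$. Hence $B\notin{}^{\perp}N$ and
$\id N=1$, while $B_\m=B/\m$ belongs to ${}^{\perp}N$ for every maximal ideal $\m$ of $B$.
Now apply Lemma \ref{local}.

(2) Let $H$ be the path algebra over $k$ of the quiver with two vertices and three parallel
arrows. Let $R$ be the algebra of triangular $2\times2$ matrices over $H$, which has global
dimension two. An $R$-module is a morphism $X_1\to X_2$ of $H$-modules. For an $H$-module
$X$, consider the $R$-modules
$$s_1X=(X\to0),\qquad s_2X=(0\to X),\qquad fX=(X\stackrel{1}{\to}X).$$
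The functors $f$ and $s_2$ are exact, and they are left adjoint to the exact functors of
evaluation at $1$ and at $2$, respectively. So $\Ext_R^j(fX,s_2Y)=0$ and
$\Ext^j_R(s_2X,s_2Y)\cong\Ext^j_H(X,Y)$ for all $j$; see \cite[Proposition 5.2]{HJ19}. The
exact sequence $0\to s_2X\to fX\to s_1X\to0$ then gives
\begin{equation}\label{shift}
\Ext^j_R(s_1X,s_2Y)\cong\Ext^{j-1}_H(X,Y)\qquad(j\geq1).
\end{equation}

Take $A$, $E$ and $B$ as in Lemma \ref{free}. For an $A$-module $U$, let $GU$ be the
$H$-module with $U$ at both vertices and with the arrows acting as $1$, $x_1$ and $x_2$.
The standard two-term complex computing $\Ext^*_H(GU,GV)$ reduces, after cancelling the
identity arrow, to
$$\Hom_k(U,V)\longrightarrow\Hom_k(U,V)^2,\qquad
\varphi\longmapsto(x_i\varphi-\varphi x_i)_{i=1,2}.$$
This complex computes $\Ext_A^*(U,V)$. Hence $\Ext^*_H(GU,GV)\cong\Ext_A^*(U,V)$.

Put $N=s_2GE$. The functor $s_2G$ preserves direct sums and products, so $N$ is
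pure-injective by \ref{pi}. As $E$ is injective, (\ref{shift}) shows that
$s_1GU\in{}^{\perp}N$ if and only if $\Hom_A(U,E)=0$. Therefore $M=s_1GE$ does not belong
to ${}^{\perp}N$. On the other hand, $B$ acts on $M$, and $M_\m=s_1G(E_\m)$ belongs to
${}^{\perp}N$ for all $\m$ by Lemma \ref{free}. Lemma \ref{local} finishes the proof.
\end{proof}

\subsection{Remark.} The injective dimensions in Theorem \ref{examples} are the smallest
possible. For (1) this is clear. For (2), let $R$ be left artinian and let $N$ be
pure-injective with $\id N\leq1$. Then ${}^{\perp}N$ is closed under submodules and direct
limits. A finitely generated submodule of a product embeds in a finite subproduct, so
${}^{\perp}N$ is closed under products too. By Theorem \ref{definable}, it is a
$\Tor$-class.

\end{document}
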